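\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\mnp}{\mathrm{MonNP}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}}

\title{Monadic NP with Counting: Defining Connectivity and Reachability via Matrix Non-Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fagin, Stockmeyer and Vardi conjectured that no built-in relations make graph connectivity definable in monadic NP. We show that this fails as soon as the first-order part may count modulo~$2$: with built-in addition, both connectivity and directed reachability become definable. If cardinalities can be compared, a built-in order is enough. For connectivity with counting modulo~$2$ we also find the threshold: built-in relations of degree $n^{\varepsilon}$ suffice for every $\varepsilon>0$, and relations of degree $n^{o(1)}$ never do. The proof uses a non-rigid matrix to recover the distances from a source in an $n$-vertex digraph from $O(n)$ guessed bits. The original conjecture, without counting, remains open.
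\end{abstract}

\section{Introduction}

This paper is about the amount of nondeterminism needed to certify that a graph is connected.

By Fagin's theorem, NP consists of the properties that can be checked by guessing some relations and then evaluating a first-order formula. If only sets of vertices may be guessed, we obtain \emph{monadic NP}. Its certificates have a constant number of bits per vertex, and this restriction makes unconditional lower bounds possible.

Connectivity is the standard test case. Its obvious certificate labels each of the $n$ vertices by its distance from a root, at a cost of $\log n$ bits per vertex. A long series of results says that a constant number of bits is not enough, even when the verifier is strengthened. Some of these results give the verifier auxiliary relations, such as an order. Others allow it to count. We show that a verifier with both abilities needs only a constant number of bits per vertex.

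\subsection{Monadic NP with built-in relations: the formal definitions}

All structures have a universe of the form $[n]=\{0,\dots,n-1\}$. An input for \emph{connectivity} is an undirected graph $([n],E)$. An input for \emph{directed reachability} is a digraph $([n],E)$ with two marked vertices $s,t$, and the question is whether there is a path from $s$ to $t$.

\begin{definition}[counting quantifiers]
The logic $\FO[\oplus]$ extends first-order logic $\FO$ by the \emph{parity quantifier}, which says that an odd number of elements $x$ satisfy $\varphi(x)$. The logic $\FO[\approx]$ extends $\FO$ by the \emph{H\"artig quantifier}, which says that $\varphi(x)$ and $\psi(x)$ are satisfied by equally many elements. The formulas $\varphi,\psi$ may have further free variables.
\end{definition}

\begin{definition}[monadic NP]
A sentence of $\mnp$ has the form $\exists X_1\cdots\exists X_c\,\psi$, where the $X_i$ range over subsets of the universe and $\psi\in\FO$. Allowing $\psi\in\FO[\oplus]$ or $\psi\in\FO[\approx]$ gives $\mnp[\oplus]$ and $\mnp[\approx]$.
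\end{definition}

\begin{definition}[built-in relations]
A choice of \emph{built-in relations} fixes, for each $n$, an interpretation on $[n]$ of finitely many additional relation symbols. A sentence \emph{defines} a property with these relations if, for every $n$, it holds in exactly those inputs on $[n]$ that have the property.

The \emph{Gaifman graph} of a collection of relations joins two distinct elements when they occur in a common tuple. The \emph{degree} of the collection is the maximum degree of this graph.
\end{definition}

The two main examples of built-in relations are the order $x<y$ and the addition relation $x+y=z$.

\subsection{Brief historical survey}

Fagin~\cite{Fag} proved that connectivity is not in $\mnp$, and de~Rougemont~\cite{dR} extended this to a built-in successor. Ajtai and Fagin~\cite{AF} showed that directed reachability is not in $\mnp$, even with certain sparse built-in relations. Fagin, Stockmeyer and Vardi~\cite{FSV} obtained the lower bound for connectivity with all built-in relations of degree $(\log n)^{o(1)}$. Schwentick reached degree $n^{o(1)}$~\cite{Sch95} and treated a built-in order~\cite{Sch96}. Kreidler and Seese~\cite{KrS} treated built-in graphs with an excluded minor. In the two-party setting, Raz and Spieker~\cite{RS} proved that certificates of connectivity need superlinear length; see also~\cite{Zha}.

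Counting quantifiers were added by Nurmonen. He proved that the theorem of~\cite{FSV} survives the addition of arbitrary unary quantifiers, including the two above~\cite{Nur96}. He also showed that first-order logic with modular counting cannot define connectivity of ordered graphs~\cite{Nur00}.

On the positive side, Lynch~\cite{Lyn} showed that $\mnp$ with addition contains nondeterministic linear time on words. This does not cover connectivity. The universe of a word is as large as the input, whereas even a cycle on $n$ vertices carries about $n\log n$ bits.

\subsection{Major questions}

Two of these results are the closest to ours. Connectivity is not definable
\begin{itemize}
\item in $\mnp$ with a built-in order~\cite{Sch96};
\item in $\mnp[\oplus]$ or $\mnp[\approx]$ with built-in relations of degree $(\log n)^{o(1)}$~\cite{Nur96}.
\end{itemize}
In both cases one would like to remove the restriction on the built-in relations. For the first, this is the conjecture of Fagin, Stockmeyer and Vardi.

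\begin{question}[\cite{FSV}, see also \cite{Sch95}]\label{q:plain}
Is connectivity undefinable in $\mnp$ for every choice of built-in relations?
\end{question}

\begin{question}[the counting version]\label{q:count}
Is connectivity undefinable in $\mnp[\oplus]$, or in $\mnp[\approx]$, for every choice of built-in relations?
\end{question}

We answer Question~\ref{q:count} negatively for both logics.

\begin{theorem}\label{th:main}
Connectivity and directed reachability are definable
\begin{enumerate}
\item[(a)] in $\mnp[\oplus]$ with built-in addition;
\item[(b)] in $\mnp[\approx]$ with a built-in order;
\item[(c)] for every $\varepsilon>0$, in $\mnp[\oplus]$ with some built-in relations of degree $O(n^\varepsilon)$.
\end{enumerate}
In contrast,
\begin{enumerate}
\item[(d)] connectivity is not definable in $\mnp[\oplus]$ with any built-in relations of degree $n^{o(1)}$.
\end{enumerate}
\end{theorem}

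By~(b), the theorems of Schwentick and Nurmonen cannot be combined: order and counting together define connectivity, although neither does so alone. Parts~(c) and~(d) determine how far Nurmonen's degree bound extends for the parity quantifier. In circuit terms, (a) gives uniform $\mathrm{AC}^0[2]$ circuits for both problems with $O(n)$ nondeterministic bits.

We do not settle Question~\ref{q:plain}. Theorem~\ref{th:main} does rule out any proof of the conjecture that would also apply in the presence of the parity quantifier.

Our certificate is a compressed form of the distance labels. The main difficulty in decompressing it is to follow $k$ successive pointers, for $k$ a small power of $\log n$. A formula can quantify over only $O(\log n)$ bits, while naming the $k$ vertices takes $k\log n$ bits. We write the pointers as a product of matrices over $\F$ and split each factor into two parts. The first part changes few bits of an address, so that a whole path through these parts has a name of $O(\log n)$ bits. The second part has such low rank that its effect fits into the guessed sets. Using precomputed parities in place of a pointer lookup goes back to Pudl\'ak, R\"odl and Sgall~\cite{PRS}. Our splitting rests on the non-rigidity argument of Dvir and Edelman~\cite{DE}.

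Section~\ref{sec:tools} collects the tools. Section~\ref{sec:construction} constructs the sentences, assuming a proposition about distances. Section~\ref{sec:lower} proves~(d), and Sections~\ref{sec:walks} and~\ref{sec:distances} prove the proposition.

\section{Technical tools}\label{sec:tools}

We need a convenient language for decompression by formulas, a decomposition of one particular matrix, and, for the lower bound only, a locality theorem. Throughout, $m=\lceil\log_2 n\rceil$.

\subsection{Arithmetic and advice}

\begin{theorem}\label{th:arith}
The following hold uniformly in $n$.
\begin{enumerate}
\item[(i)] Multiplication on $[n]$ is first-order definable from addition and the set of squares~\cite{Lyn,Schw}.
\item[(ii)] The relation ``bit $i$ of $x$ is $1$'' is first-order definable from addition and multiplication~\cite{Imm}.
\item[(iii)] For each constant $c$, the condition ``$|X|=y$ and $y\le m^c$'' on a set $X\subseteq[n]$ and an element $y$ is first-order definable from addition and multiplication~\cite{DLM}.
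\end{enumerate}
\end{theorem}

\begin{definition}[describable relation]
Suppose that a relation $R_G$ of fixed arity is assigned to each input $G$ in some class. It is \emph{describable} if there is a single $\FO[\oplus]$ formula $\varphi(\bar x,X_1,\dots,X_c)$, using addition and the relations of the input, such that for each $G$ some sets $X_1,\dots,X_c\subseteq[n]$ make $\varphi$ define $R_G$. These sets are the \emph{advice}.
\end{definition}

Nothing is required of $\varphi$ when the advice is wrong. We will check only the final outcome of the decompression.

Since the squares can be given as advice, all of Theorem~\ref{th:arith} is available. A \emph{word} is a bit string of length $O(m)$. We represent it canonically by a bounded tuple of elements, by cutting it into pieces of $\lfloor\log_2 n\rfloor$ bits. Formulas can then quantify over words, sum modulo~$2$ over words, and extract fields from words. A function is describable if its graph is. A matrix over $\F$ indexed by words is describable if its set of nonzero positions is. For a \emph{family} of such objects, the index is a word and counts as one more argument.

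We use two rules repeatedly.
\begin{itemize}
\item Whatever is describable from a bounded number of describable relations is describable. Indeed, we can substitute the formulas and put their advice sets together.
\item Any string of $O(n)$ bits, depending arbitrarily on the input, can be \emph{stored} in the advice. In particular, we can store any list of $O(n/m)$ words.
\end{itemize}
Relations on universes of bounded size can be stored entirely. Hence in proofs of describability we assume that $n$ is large.

\begin{example}
The product of two describable matrices is describable, since each entry is a sum modulo~$2$ over a word. This argument covers only products with a bounded number of factors.
\end{example}

\subsection{Non-rigidity of the swap}

A matrix is called non-rigid if it is the sum of a sparse matrix and a matrix of low rank. Alman and Williams~\cite{AW} found such decompositions for Hadamard matrices, Dvir and Edelman~\cite{DE} for the matrices $f(x+y)$ over a fixed finite field, and Alman~\cite{Alm} for Kronecker powers. We need to know where the sparse part is supported, so we include a proof. It is the argument of~\cite{DE}, which uses the lemma of Croot, Lev and Pach~\cite{CLP}. A related decomposition of the swap in characteristic two is used by Chen, Mao and Zhang~\cite{CMZ}, who adapt a construction of OpenAI.

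\begin{lemma}\label{lem:swap}
Let $\tau,\delta$ be positive integers, and let $S$ be the permutation matrix over $\F$ of the map $(x,y)\mapsto(y,x)$ on $\F^\tau\times\F^\tau$. Then $S=A+UV$, where
\begin{itemize}
\item $A[p,p']=0$ whenever $p$ and $p'$ differ in more than $2\delta$ coordinates;
\item $U$ has at most $2e^{-\delta^2/(2\tau)}\cdot4^\tau$ columns.
\end{itemize}
\end{lemma}

\begin{proof}
The swap preserves $u=x+y$, so $S$ is block diagonal, with one block for each $u\in\F^\tau$. Index the rows and columns of a block by their first components $x,x'$, and put $z=x+x'$. The entry is $1$ exactly when $z=u$, so it equals
\[
\prod_{j=1}^{\tau}(u_j+1+z_j)=\sum_{T\subseteq\{1,\dots,\tau\}}\ \prod_{j\notin T}u_j\prod_{j\in T}(1+z_j).
\]
Let $A$ be the block diagonal matrix given by the terms with $|T|\ge\tau-\delta$. These terms vanish if $z$ has more than $\delta$ ones. Inside a block the second components also differ by $z$, which gives the first assertion.

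In each block, $S+A$ is a multilinear polynomial in $x,x'$ of degree less than $\tau-\delta$. Each monomial has degree less than $(\tau-\delta)/2$ in $x$ or in $x'$. Group the monomials by this factor of low degree. Each group is a matrix of rank at most one, so by Hoeffding's inequality the block has rank at most
\[
2\sum_{i<(\tau-\delta)/2}\binom{\tau}{i}\le 2e^{-\delta^2/(2\tau)}\cdot 2^\tau .
\]
Sum over the $2^\tau$ blocks and let $UV$ be a rank factorization of $S+A$.
\end{proof}

\subsection{Locality}

In this subsection, distances are taken in the Gaifman graph of the whole structure. The \emph{$r$-neighborhood} of an element is the substructure induced by the ball of radius $r$ around it.

\begin{theorem}[\cite{KuS}]\label{th:local}
For every $\FO[\oplus]$ formula $\chi(x_1,\dots,x_4)$ there are an integer $r$ and a finite set $\Phi$ of $\FO[\oplus]$ formulas in one free variable with the following property. In a finite structure, let the \emph{type} of an element be the set of formulas of $\Phi$ that it satisfies in its $r$-neighborhood. Consider two $4$-tuples of the same structure, each with entries at pairwise distance greater than $2r+1$. If corresponding entries have equal types, then $\chi$ holds for both tuples or for neither.
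\end{theorem}

This is the usual consequence of the Gaifman normal form, which Kuske and Schweikardt established for modular counting. The normal form reduces $\chi$ to sentences and to formulas evaluated in the $r$-neighborhood of the tuple. That neighborhood is a disjoint union of four pieces, to which the Feferman--Vaught decomposition applies.

\section{Proof of the main result}

\subsection{Construction}\label{sec:construction}

\begin{definition}[rooted digraph]
A \emph{rooted digraph} is a triple $(W,E,Z)$ with $Z\subseteq W\subseteq[n]$ and $E\subseteq W^2$, in which every vertex of $W$ is reachable from $Z$. We write $d(w)$ for the distance from $Z$ to $w$. An edge $(u,w)$ is \emph{tight} if $d(w)=d(u)+1$.
\end{definition}

\begin{proposition}\label{prop:dist}
The function $d$ is describable on the class of all rooted digraphs.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)--(c) from Proposition~\ref{prop:dist}]
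Let $\varphi$ be the formula given by the proposition. The sentence for reachability guesses a set $W$ containing $s$ and $t$, and guesses advice for $\varphi$. It evaluates $\varphi$ on $(W,E\cap W^2,\{s\})$ and checks two conditions:
\begin{itemize}
\item $\varphi$ defines a function $\rho\colon W\to[n]$;
\item every $w\in W\setminus\{s\}$ has an in-neighbor $u\in W$ with $\rho(u)<\rho(w)$.
\end{itemize}
Here $<$ is defined from addition, without advice. If both conditions hold, we can start at $t$ and move to in-neighbors with smaller values of $\rho$ until we arrive at $s$. Conversely, suppose that $t$ is reachable. Take for $W$ the set of vertices reachable from $s$, and take advice for which $\rho=d$. For connectivity, use the same sentence with $s=t=0$ and $W=[n]$. This proves~(a).

For~(b), we express addition and parity in $\FO[\approx]$ with order. We have $x+y=z$ exactly when $y\le z$ and $|\{u:u<x\}|=|\{u:y\le u<z\}|$. A set $X$ has even size exactly when $|\{u\in X:u<y\}|=|\{u\in X:u\ge y\}|$ for some $y$.

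For~(c), fix an integer $c\ge\max(2,1/\varepsilon)$. Write the elements of $[n]$ with $c$ digits in base $b=\lceil n^{1/c}\rceil$. The built-in relations are:
\begin{itemize}
\item for each $i<c$, the graph of the map that resets digit $i$ to zero;
\item for each $i<c$, the pairs $(x,xb^i)$ with $x<b$ and $xb^i<n$;
\item markers for $0$, $1$ and $b$, and addition restricted to the numbers below $2b$.
\end{itemize}
Their degree is $O(b)=O(n^\varepsilon)$. The first two items let a first-order formula extract each digit of an element. The third lets it add $c$ digits with carries. (If $2b>n$, it already contains the full addition.) So addition is definable and (a) applies.
\end{proof}

\paragraph{Parameters of the construction.}
For the proof of Proposition~\ref{prop:dist} we set
\[
k=\lfloor m^{1/8}\rfloor,\qquad a=k^2,\qquad \delta=2k^4,\qquad \tau=k^6,\qquad M=m+a,\qquad \ell=\lceil M/\tau\rceil .
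\]
Thus $m=\Theta(k^8)$ and $\ell=\Theta(k^2)$. We will follow $k$ pointers at a time, using addresses of $M$ bits.

The coordinates $1,\dots,M$ of an address are covered by $\ell$ \emph{blocks} of length $\tau$. These are $J_i=\{(i-1)\tau+1,\dots,i\tau\}$ for $i<\ell$, and $J_\ell=\{M-\tau+1,\dots,M\}$. The last two blocks may overlap, but for large $n$ the block $J_1$ is disjoint from all the others.

We fix the matrices $A,U,V$ of Lemma~\ref{lem:swap} for these $\tau$ and $\delta$. Since $\delta^2/(2\tau)=2a$, and $2e^{-2a}\le4^{-a}$ for $a\ge2$, the matrix $U$ has at most $4^{\tau-a}$ columns.

\subsection{Proof that degree $n^{o(1)}$ is not enough}\label{sec:lower}

We prove Theorem~\ref{th:main}(d) by exchanging two edges, as in~\cite{Fag,FSV,Sch95}. Suppose that $\exists\bar X\,\psi$ defines connectivity with built-in relations of degree $n^{o(1)}$. Let $\chi(x_1,\dots,x_4)$ say that $\psi$ holds after the edges $x_1x_2$ and $x_3x_4$ are added to the graph. Take $r$ and $\Phi$ from Theorem~\ref{th:local}, and let $K=2^{|\Phi|}+1$.

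Partition $[n]$ into paths $P_0,\dots,P_K$, each with at least $\lfloor n/(K+1)\rfloor$ vertices. In the Gaifman graph of the paths and the built-in relations, a ball of radius $2r+1$ has $n^{o(1)}$ elements. For large $n$ we can therefore greedily choose vertices $u_i\in P_{i-1}$ and $v_i\in P_i$, for $1\le i\le K$, all at pairwise distance greater than $2r+1$. The paths together with the edges $u_iv_i$ form a connected graph. Fix sets $\bar X$ for which $\psi$ holds in it.

Let $\mathfrak A_0$ consist of the built-in relations, the sets $\bar X$, and the edges of the paths. For some $i<j$, the vertices $u_i$ and $u_j$ have the same type in $\mathfrak A_0$. Form $\mathfrak A$ by adding the edges $u_lv_l$ with $l\ne i,j$. This does not change the $(2r+1)$-neighborhoods of $u_i,v_i,u_j,v_j$.

Now $\mathfrak A$ satisfies $\chi(u_i,v_i,u_j,v_j)$. By Theorem~\ref{th:local}, it also satisfies $\chi(u_j,v_i,u_i,v_j)$. So the sentence accepts the graph in which $u_iv_i$ and $u_jv_j$ are replaced by $u_jv_i$ and $u_iv_j$. In that graph no edge leaves $P_i\cup\dots\cup P_{j-1}$, a contradiction. \qed

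\subsection{Proof that short walks in sparse digraphs are describable}\label{sec:walks}

We first identify long matrix products that a formula can evaluate. A vector of $\F^M$ is \emph{$e$-short} if it has at most $e$ ones outside $J_1$. A matrix with rows and columns indexed by $\F^M$ is \emph{$e$-local} if $p+p'$ is $e$-short for each nonzero entry $(p,p')$. The next lemma packs many steps of a computation into one word, in the manner of Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep}.

\begin{lemma}\label{lem:product}
Let $L_1,\dots,L_q$ be a describable family of $e$-local matrices, possibly depending on a further index. If $q(\tau+e\log M)=O(m)$, then the products $L_1\cdots L_r$, for $0\le r\le q$, form a describable family of $qe$-local matrices.
\end{lemma}

\begin{proof}
For a sequence of $e$-short vectors $z_1,\dots,z_r$, put $p_i=p+z_1+\dots+z_i$. The entry $(p,p')$ of $L_1\cdots L_r$ is the parity of the number of such sequences with
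\begin{equation}\label{eq:path}
p_r=p'\qquad\text{and}\qquad L_i[p_{i-1},p_i]=1\quad\text{for }1\le i\le r .
\end{equation}
In particular, the product is $qe$-local.

Encode an $e$-short vector by its $\tau$ bits in $J_1$, followed by the increasing list of the positions of its other ones, padded with zeros to $e$ entries. Encode a sequence by concatenating these codes and padding with zeros to the length of $q$ codes. Every sequence has exactly one code, and by hypothesis this code is a word.

A formula can test whether a word is a code, and can read any bit of any $z_i$ from it. Each bit of $p_i$ is a sum modulo~$2$ of such bits and a bit of $p$. Hence \eqref{eq:path} is expressible, and a sum modulo~$2$ over all codes gives the entry.
\end{proof}

\begin{lemma}\label{lem:walks}
On digraphs $H$ with vertex set $[n]$ and in-degree at most $\Delta=m^3+1$, the relation $\{(u,w,i): i\le k,\ \dist_H(u,w)\le i\}$ is describable.
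\end{lemma}

\begin{proof}
For $0\le c\le\Delta$, let $f_c(w)$ be the $c$-th in-neighbor of $w$ in increasing order. Put $f_c(w)=w$ if $c=0$ or if there is no such neighbor. This family is describable by Theorem~\ref{th:arith}(iii). For $\lambda\in\{0,\dots,\Delta\}^k$, let
\[
f_\lambda=f_{\lambda_k}\circ\dots\circ f_{\lambda_1}.
\]
A sequence $\lambda$ is written with $O(k\log m)$ bits, which is at most $a/2$ for large $n$. We have $\dist_H(u,w)\le i$ exactly when $f_\lambda(w)=u$ for some $\lambda$ with $\lambda_j=0$ for all $j>i$. So it suffices to describe the family $f_\lambda$.

\smallskip
\emph{Step 1: Addresses.}
We route each pointer by correcting its address one block at a time, and we use randomness to limit collisions, as in hypercube routing~\cite{VB}. Identify the vertices with their binary expansions in $\F^m$, and let $h\colon\F^m\to\F^M$ be a uniformly random linear map. For $0\le i\le\ell$, let $p^c_i(v)$ agree with $h(f_c(v))$ on $J_1\cup\dots\cup J_i$ and with $h(v)$ elsewhere. Thus $p_0^c(v)=h(v)$ and $p_\ell^c(v)=h(f_c(v))$.

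Call $(c,v)$ \emph{clean} if $p_i^c(v)\ne p_i^c(v')$ for all $i$ and all $v'$ with $f_c(v')\ne f_c(v)$. Fix such $i$ and $v'$. Equality would require each row of $h$ to annihilate a prescribed nonzero vector, either $v+v'$ or $f_c(v)+f_c(v')$. The rows are independent, so this has probability $2^{-M}$.

Given $\lambda$ and $v$, let $v_0=v$ and $v_j=f_{\lambda_j}(v_{j-1})$. Call $(\lambda,v)$ \emph{regular} if all the pairs $(\lambda_j,v_{j-1})$ are clean and $v_k$ is the only vertex with address $h(v_k)$. The expected number of irregular pairs is at most
\[
2^{a/2}n\cdot\bigl(k(\ell+1)+1\bigr)\,n2^{-M}=O\bigl(k^3\,2^{-a/2}\,n\bigr),
\]
which is below $n/m$ for large $n$. Fix an $h$ with at most $n/m$ irregular pairs. We store the matrix of $h$, and we store the list of irregular pairs together with their values $f_\lambda(v)$. Then $h$ and the family $p_i^c$ are describable.

\smallskip
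\emph{Step 2: Pointers as a matrix product.}
For $1\le i\le\ell$, define a describable matrix $B_i^c$ by
\[
B_i^c[p,p']=1\iff\text{there is a vertex $v$ with }p=p^c_{i-1}(v)\text{ and }p'=p^c_i(v).
\]
The address $p_i^c(v)$ is obtained from $p_{i-1}^c(v)$ by copying block $J_i$ from $h(f_c(v))$. This has two consequences. First, a nonzero entry of $B_i^c$ joins addresses that agree outside $J_i$. Second, if $(c,v)$ is clean, then row $p_{i-1}^c(v)$ contains a single $1$, in column $p_i^c(v)$. Indeed, any $v'$ that contributes to this row has $f_c(v')=f_c(v)$.

Let $Q$ be the $2^M\times M$ matrix whose row $p$ is the vector $p$, and let
\[
\Pi_\lambda=\bigl(B_1^{\lambda_1}\cdots B_\ell^{\lambda_1}\bigr)\cdots\bigl(B_1^{\lambda_k}\cdots B_\ell^{\lambda_k}\bigr).
\]
If $(\lambda,v)$ is regular, row $h(v)$ of $\Pi_\lambda Q$ equals $h(f_\lambda(v))$, and this address identifies $f_\lambda(v)$. The irregular pairs are in the stored list. It remains to describe the family $\Pi_\lambda Q$.

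\smallskip
\emph{Step 3: Splitting the factors.}
For $i\ge2$, let $S_i$ be the permutation matrix that exchanges blocks $J_1$ and $J_i$ of an address. Let $S_1$ be the identity. Then
\[
B_i^c=S_i\cdot(S_iB_i^cS_i)\cdot S_i ,
\]
and the middle factor is describable and $0$-local. This gives $\Pi_\lambda=G_1\cdots G_R$ with $R=3\ell k$, where each factor is either $0$-local or a swap $S_i$ with $i\ge2$. We omit $\lambda$ from the notation for the factors.

Write $G_r=A_r+U_rV_r$ as follows. For a $0$-local factor, take $A_r=G_r$, and take zero matrices for $U_r$ and $V_r$. A swap $S_i$ is $S\otimes\Id$, where $S$ acts on the coordinates in $J_1\cup J_i$ and $\Id$ acts on the other $M-2\tau$ coordinates. For it, take
\[
A_r=A\otimes\Id,\qquad U_r=U\otimes\Id,\qquad V_r=V\otimes\Id .
\]
Every $A_r$ is $2\delta$-local. Every $U_r$ has at most $4^{\tau-a}2^{M-2\tau}=2^{m-a}$ columns. The matrices $A$ and $U$ have at most $16^\tau=o(n)$ entries each, so we store them. The families $A_r$ and $U_r$ are then describable.

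\smallskip
\emph{Step 4: Storing the corrections.}
Let $C_{\lambda,r}=V_rG_{r+1}\cdots G_RQ$. Replacing $G_1,\dots,G_R$ by $A_1,\dots,A_R$, one at a time from the left, yields
\begin{equation}\label{eq:telescope}
\Pi_\lambda Q=A_1\cdots A_R\,Q+\sum_{r=1}^{R}A_1\cdots A_{r-1}\,U_r\,C_{\lambda,r}.
\end{equation}
Each $C_{\lambda,r}$ has $M$ columns and at most $2^{m-a}$ rows. So all these matrices fit in one array, indexed by $\lambda$, $r$, the row and the column, whose size is at most
\[
2^{a/2}\cdot R\cdot2^{m-a}\cdot M\le 2n\cdot RM\,2^{-a/2}=o(n).
\]
We store this array.

\smallskip
\emph{Step 5: Multiplying the local parts.}
Divide $A_1,\dots,A_R$ into $k$ consecutive groups of $3\ell$ factors. Lemma~\ref{lem:product} applies inside the groups, with $q=3\ell$ and $e=2\delta$, because
\[
3\ell(\tau+2\delta\log M)=O\bigl(k^2(k^6+k^4\log k)\bigr)=O(m).
\]
Hence the prefix products of the groups form a describable family, and the product of each whole group is $6\ell\delta$-local. The lemma applies again to these $k$ products, because
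\[
k(\tau+6\ell\delta\log M)=O(k^7\log k)=O(m).
\]
Any prefix $A_1\cdots A_r$ is a product of whole groups times a prefix of the next group. So these prefixes form a describable family.

Each term on the right of~\eqref{eq:telescope} is now a product of at most three describable matrices, and the sum over $r$ is one more parity quantifier. Thus $\Pi_\lambda Q$ is describable.
\end{proof}

\subsection{Proof that distances are describable}\label{sec:distances}

To use Lemma~\ref{lem:walks} on an arbitrary digraph, we first discard most of its edges. The count of light edges below is similar to the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}.

\begin{lemma}\label{lem:sparse}
To each rooted digraph $(W,E,Z)$ one can assign a describable set $H\subseteq E$ of in-degree at most $m^3+1$ that contains a tight edge into every vertex of $W\setminus Z$.
\end{lemma}

\begin{proof}
Let $Y$ contain each vertex of $W$ independently with probability $1/m$. For $w\in W$, let $\beta(w)$ be the least value of $d$ on an in-neighbor of $w$ in $Y$. Put $\beta(w)=n$ if there is no such neighbor. Call an edge $(u,w)$ \emph{light} if $d(u)<\beta(w)$.

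List the in-neighbors of $w$ by nondecreasing $d$. If the edge from the $j$-th one is light, then none of the first $j$ is in $Y$. The expected number of light edges into $w$ is therefore at most $\sum_{j\ge1}(1-1/m)^j\le m$. By Markov's inequality, we can fix a set $Y$ of size at most $3n/m$ for which there are at most $3nm$ light edges. We store the pairs $(y,d(y))$ for $y\in Y$. This makes $\beta$ describable.

A formula cannot yet test whether an edge is light, since it does not know $d(u)$. It can, however, order the edges $(u,w)$ leaving $u$ by decreasing $\beta(w)$, with ties broken by $w$. The light edges form an initial segment of this order.

Call $u$ \emph{busy} if more than $m^2$ light edges leave it. There are at most $3n/m$ busy vertices, and we store them with their distances. Let $H_0$ consist of the light edges leaving the busy vertices, together with the first $m^2$ edges leaving each other vertex (all its edges, if it has fewer). By Theorem~\ref{th:arith}(iii), $H_0$ is describable. It contains every light edge, and $|H_0|\le3nm+nm^2\le2nm^2$.

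Call $w$ \emph{crowded} if more than $m^3$ edges of $H_0$ enter it. There are at most $2n/m$ crowded vertices. We store them, with one tight incoming edge for each crowded vertex outside $Z$. The edges of $H$ that enter $w$ are chosen as follows.
\begin{itemize}
\item If $w$ is crowded, take only its stored edge, if it has one.
\item Otherwise take the edges of $H_0$ that enter $w$. Add the edge from the least in-neighbor $y\in Y$ with $d(y)=\beta(w)$, if there is one.
\end{itemize}
Then $H$ is describable and has in-degree at most $m^3+1$.

Finally, let $w\in W\setminus Z$ be a vertex that is not crowded. We always have $\beta(w)\ge d(w)-1$. If equality holds, the added edge from $Y$ is tight. Otherwise every tight edge into $w$ is light, and so belongs to $H$.
\end{proof}

\emph{End of the proof.}
We now shrink the digraph by keeping every $k$-th distance layer, a device used for small-space reachability in~\cite{BBRS}.

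\begin{proof}[Proof of Proposition~\ref{prop:dist}]
We show, for $j=9,8,\dots,0$, that $d$ is describable on the rooted digraphs with $|W|\le n/k^j$. The universe remains $[n]$ throughout, so the parameters do not change. The case $j=0$ is the proposition.

For $j=9$ and large $n$ we have $|W|\le n/m$, and we store all the distances.

Now let $j<9$ and $|W|\le n/k^j$. Take $H$ from Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:walks}, distances up to $k$ in $H$ are describable. Choose $r\in\{0,\dots,k-1\}$ so that the set
\[
W'=\{w\in W:d(w)\equiv r\pmod k\}
\]
has at most $|W|/k$ elements. Put
\[
Z'=\{w\in W:d(w)=r\},\qquad E'=\{(u,w)\in W'\times W':\dist_H(u,w)\le k\}.
\]
We store $r$, $W'$ and $Z'$. Then $E'$ is describable.

Along an edge of $E'$, the value of $d$ increases by at most $k$. Conversely, let $w\in W'\setminus Z'$, so that $d(w)\ge r+k$. Following $k$ tight edges of $H$ backwards from $w$ gives a vertex $u\in W'$ with $(u,w)\in E'$ and $d(u)=d(w)-k$. Hence $(W',E',Z')$ is a rooted digraph, possibly empty, whose distance function is $(d-r)/k$. It has at most $n/k^{j+1}$ vertices. By the induction hypothesis, the restriction of $d$ to $W'$ is describable.

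We also know that $d=0$ on $Z$. For every $w\in W$,
\[
d(w)=\min\{\,d(u)+i:\ u\in Z\cup W',\ 0\le i\le k,\ \dist_H(u,w)\le i\,\}.
\]
Indeed, no term is smaller than $d(w)$, because $H\subseteq E$. A backward walk from $w$ along tight edges of $H$ meets $Z\cup W'$ within $k-1$ steps, and this gives a term equal to $d(w)$. So $d$ is describable on $W$.

The induction has only nine steps, so it produces one formula with a bounded number of advice sets. This proves Proposition~\ref{prop:dist} and completes the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion}

With addition and the parity quantifier, a constant number of bits per vertex is enough to recover the distances from a source in any digraph. Connectivity and directed reachability therefore have monadic certificates in this logic.

The main remaining problem is Question~\ref{q:plain}, even for built-in addition alone. The parity quantifier cannot be eliminated in general: Ajtai~\cite{Ajt} proved that the parity of the number of edges is not in $\mnp$ with any built-in relations. In our proof, parity enters only through Lemma~\ref{lem:walks}. A version of that lemma with a first-order formula would thus refute the conjecture of Fagin, Stockmeyer and Vardi. We do not know whether such a version exists.

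\end{document}
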